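# Lusztig's Symmetries and the Isomorphism Problem for Two-Parameter Quantum Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all simple Lie algebras $\mathfrak g$ and all $r,s$ with $r/s$ not a root of unity, we classify the quantum groups $U_{r,s}(\mathfrak g)$ up to algebra isomorphism and decide which automorphisms of the root system lift to them. For generic parameters, the whole Weyl group lifts exactly in types $A_1$, $A_{2k}$, $B_{2k}$, $E_6$, $E_8$, $F_4$, $G_2$. In these types the braid group acts by algebra automorphisms, with no condition on $rs$. For $\mathfrak{sl}_3$ we determine all isomorphisms.

## 0. Introduction

Two-parameter quantum groups were defined in type $A$ by Takeuchi [15] and Benkart–Witherspoon [2], in types $B,C,D$ by Bergeron–Gao–Hu [3], and uniformly by Hu–Pei [7]. By [3, Theorem 3.1], analogues of Lusztig's formulas map $U_{r,s}(\mathfrak g)$ onto the associated object $U_{s^{-1},r^{-1}}(\mathfrak g)$ in rank two (see [9] for $G_2$), but in higher rank only when $rs=1$. Heckenberger [6] constructed Lusztig isomorphisms in every rank. They change the structure constants and in general leave the two-parameter family. Recent work still regards $U_{r,s}(\mathfrak g)$ as lacking a braid group action; see the introductions of [8, 13].

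For one-parameter quantum groups, Xi [17] solved the isomorphism problem within each type, and Wang [16] found how automorphisms act on the Cartan part. Yakimov [18] treated positive parts. Hu, Rosso and Xu [8] compared two-parameter with one-parameter Hopf algebras and positive parts. They also lifted some diagram automorphisms to extended Borel subalgebras by using group-like factors.

The obstruction in [3] concerns maps given by prescribed formulas. Here we assume nothing about the form of the map. We show that two elementary invariants decide whether an algebra isomorphism exists, and which maps of root systems it can induce. The dividing line turns out not to be the rank: for example, the braid group acts on $U_{r,s}(\mathfrak{sl}_{2k+1})$ and on $U_{r,s}(E_8)$.

Beyond existence, one would like to list all isomorphisms. For automorphisms of $U_q(\mathfrak g)$ this problem is posed in [11], and to our knowledge it has been solved only for $\mathfrak{sl}_2$ [1]. We solve it for $U_{r,s}(\mathfrak{sl}_3)$. We do not solve it in the other types.

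Section 1 introduces the algebras and the invariants. Section 2 contains the classification, and Section 3 the results on Lusztig's symmetries. Section 4 treats $\mathfrak{sl}_3$, using two calculations deferred to Section 5.

## 1. Two-parameter Quantum Groups and Their Invariants

Let $\mathbb K$ be a field of characteristic $0$. Isomorphisms are $\mathbb K$-algebra isomorphisms. Let $\Phi$ be the root system of $\mathfrak g$, with simple roots $\alpha_1,\dots,\alpha_n$ in Bourbaki's numbering, Weyl group $W$ and root lattice $Q$. Put $Q^*=\operatorname{Hom}(Q,\mathbb Z)$. Short roots have $(\alpha,\alpha)=2$, and we set $d_i=(\alpha_i,\alpha_i)/2$ and $a_{ij}=\alpha_i^\vee(\alpha_j)$. For a bilinear form $\mathcal F$ on $Q$ we write $\mathcal F\mu=\mathcal F(\mu,\cdot)\in Q^*$.

Throughout, $v\in\mathbb K^\times$ is **not a root of unity**, and $v_i=v^{d_i}$.

**Definition 1.1.** A *parameter with base $v$* is a bicharacter $\chi:Q\times Q\to\mathbb K^\times$ with $\chi(\beta,\beta)=v^{(\beta,\beta)/2}$. Put $q_{ij}=\chi(\alpha_i,\alpha_j)$. The group $G=\{\omega_\mu\omega'_\nu\}\cong Q\times Q$ is paired with $Q$ by
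$$\langle\omega_\mu,\beta\rangle=\chi(\mu,\beta),\qquad \langle\omega'_\mu,\beta\rangle=\chi(\beta,\mu)^{-1}.$$
The algebra $U(\chi)$ is generated by $G$ and $e_i,f_i$, with relations
$$ge_ig^{-1}=\langle g,\alpha_i\rangle e_i,\qquad gf_ig^{-1}=\langle g,\alpha_i\rangle^{-1}f_i,\qquad [e_i,f_j]=\delta_{ij}(\omega_i-\omega_i'),$$
and $e_{i,j;1-a_{ij}}=f_{i,j;1-a_{ij}}=0$ for $i\ne j$. Here, with $L,R$ denoting left and right multiplication,
$$e_{i,j;m}=\prod_{k=0}^{m-1}(L_{e_i}-q_{ij}v_i^kR_{e_i})(e_j),\qquad f_{i,j;m}=\prod_{k=0}^{m-1}(L_{f_i}-q_{ji}v_i^kR_{f_i})(f_j).$$

We put $K_\mu=\omega_\mu\omega_\mu'^{-1}$, so that $\langle K_\mu,\beta\rangle=v^{(\mu,\beta)}$.

Let $\mathcal E(\alpha_i,\alpha_j)$ equal $(\alpha_i,\alpha_j)$, $d_i$, $0$ for $i>j$, $i=j$, $i<j$ respectively. In type $D_n$ we follow [3] and change two entries to $\mathcal E(\alpha_{n-1},\alpha_n)=1=-\mathcal E(\alpha_n,\alpha_{n-1})$. Put
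$$\mathcal A=\mathcal E-\mathcal E^T,\qquad \mathcal B=\mathcal E+\mathcal E^T=(\,,),\qquad \chi_{r,s}=v^{\mathcal E}s^{\mathcal A}\quad(v=r/s).$$
After rescaling the $f_i$, we have $U(\chi_{r,s})=U_{r,s}(\mathfrak g)$.

The algebra $U=U(\chi)$ is $Q$-graded. An isomorphism has *degree* $\sigma$ if it maps each $U_\beta$ onto $U'_{\sigma\beta}$. We write $\sigma\chi=\chi(\sigma^{-1}\cdot,\sigma^{-1}\cdot)$. We use three known facts [6, 7, 13].

**(P1)** $U=U^-\otimes U^0\otimes U^+$ with $U^0=\mathbb KG$. Over $\mathbb K(q)$, where $q^2=v$, the algebra $U^\pm$ is a twist of $U_q^\pm(\mathfrak g)$ by a 2-cocycle on $Q$.

Filter $U$ by giving $e_i,f_i$ length $1$ and $G$ length $0$. After extending scalars, the associated graded algebra is a twist of the domain $U_q^-\otimes U^0\otimes U_q^+$. Hence the length $\ell$ satisfies $\ell(xy)=\ell(x)+\ell(y)$, and the units of $U$ are $\mathbb K^\times G$. Let $h:U_0\to U^0$ be the algebra projection with kernel $\sum_{\beta>0}U_{-\beta}U_\beta$.

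**(P2)** (Heckenberger) There are isomorphisms $T_i:U(\chi)\to U(s_i\chi)$ of degree $s_i$ with
$$\omega_\mu\mapsto\omega_{s_i\mu},\quad \omega'_\mu\mapsto\omega'_{s_i\mu},\quad e_i\mapsto f_i\omega_i'^{-1},\quad f_i\mapsto\omega_i^{-1}e_i.$$
Composing these with a relabelling of the nodes gives, for every isomorphism $\sigma$ of root systems, an isomorphism $T_\sigma:U(\chi)\to U(\sigma\chi)$ of degree $\sigma$.

**(P3)** The pairing $U^+_\gamma\times U^-_{-\gamma}\to U^0$, $(x,y)\mapsto h(xy)$, has nonzero determinant. (Its $\omega_\gamma$-coefficient is a multiple of the nondegenerate skew-dual pairing.)

The assignment $e_i\mapsto e_i$, $f_i\mapsto-f_i$, $\omega_i\leftrightarrow\omega_i'$ gives a degree-preserving isomorphism
$$U_{r,s}(\mathfrak g)\cong U_{s,r}(\mathfrak g).\tag{1.1}$$

**Definition 1.2.** Let $\Gamma(\chi)=\{\langle g,\cdot\rangle: g\in G\}\subset\operatorname{Hom}(Q,\mathbb K^\times)$ and $\overline\Gamma(\chi)=\Gamma(\chi)/v^{\mathcal BQ}$. The group $\overline\Gamma(\chi)$ is generated by the classes $\bar\chi_i$ of $\chi(\alpha_i,\cdot)$. Put
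$$\delta(\chi)=\bar\chi_1\wedge\dots\wedge\bar\chi_n\in{\textstyle\bigwedge^n}\overline\Gamma(\chi).$$

## 2. The Isomorphism Problem

**Theorem 2.1.** *Let $U(\chi)$ and $U(\chi')$ be two-parameter quantum groups, with root systems $\Phi,\Phi'$ and bases $v,v'$.*

(i) *Every isomorphism $U(\chi)\to U(\chi')$ has a degree, which is an isomorphism $\Phi\to\Phi'$. If such an isomorphism exists, then $v'=v^{\pm1}$.*

(ii) *Suppose $v'=v$, as we may by (1.1). An isomorphism $\sigma:\Phi\to\Phi'$ is the degree of an isomorphism $U(\chi)\to U(\chi')$ if and only if*
$$\Gamma(\sigma\chi)=\Gamma(\chi')\quad\text{and}\quad\delta(\sigma\chi)=\pm\delta(\chi').$$

In the next three lemmas the parameters are arbitrary. The one-parameter case of the first lemma, for automorphisms, is proved differently in [16].

**Lemma 2.2.** *Every isomorphism $\phi:U(\chi)\to U(\chi')$ has a degree, which is an isomorphism $\Phi\to\Phi'$.*

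*Proof.* Since $v$ is not a root of unity, the spaces $U_\beta$ are exactly the joint eigenspaces for conjugation by units. So $\phi$ has a degree $\sigma$, which is a group isomorphism $Q\to Q'$.

For $\xi\in Q^*$, let $\mathcal L_\xi$ be the left ideal generated by the $U_\beta$ with $\xi(\beta)>0$. We claim that $\xi$ vanishes on no root if and only if $U_\beta\subset\mathcal L_\xi$ for all nonzero $\beta\in\ker\xi$.

By (P2) we may take $\xi$ dominant. Then $\mathcal L_\xi=\sum_{\xi(\gamma)>0}U^-U^0U^+_\gamma$. If $\xi(\alpha_i)=0$, this does not contain $e_i$. If $\xi$ is regular, it equals $\sum_iUe_i$, which contains $U_\beta$ unless $\beta\le0$. This proves the claim.

Thus $\sigma$ matches the root hyperplanes. Roots are primitive in $Q$, so $\sigma\Phi=\Phi'$. As $\sigma$ preserves root strings, it is an isomorphism of root systems. ∎

**Lemma 2.3.** *Let $\phi:U(\chi)\to U(\chi')$ be a degree-preserving isomorphism. Then $h\phi=\phi h$, and for some $\epsilon=\pm1$ we have $v'=v^\epsilon$ and $\phi(K_i)=K_i^\epsilon$ for all $i$. If $\epsilon=1$, then $\Gamma(\chi)=\Gamma(\chi')$ and $\delta(\chi)=\pm\delta(\chi')$.*

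*Proof.* The map $\phi$ preserves the span $U^0$ of the units and the kernel of $h$, so $h\phi=\phi h$. Hence it preserves the ideals $J_k=h(U_{k\alpha_i}U_{-k\alpha_i})$ of $U^0$. By (P1), $J_k$ is generated by $h(e_i^kf_i^k)$. Now
$$h(e_if_i)=\omega_i'(K_i-1),\qquad h(e_i^2f_i^2)=(1+v_i^{-1})\,\omega_i'^2(K_i-1)(K_i-v_i).$$
From $J_1$, the unit $\phi(K_i)$ is such that $\phi(K_i)-1$ is a unit multiple of $K_i-1$. So $\phi(K_i)=K_i^{\epsilon_i}$ with $\epsilon_i=\pm1$. From $J_2$ we then get $v_i'=v_i^{\epsilon_i}$. Since $v$ has infinite order and some $d_i$ equals $1$, all the $\epsilon_i$ agree.

Let $\epsilon=1$. Modulo scalars, $\phi$ induces an isomorphism $G\to G'$ that respects the pairings with $Q$ and fixes every $K_\mu$. So the groups $\Gamma$ coincide. The induced automorphism of $G/K_Q\cong Q$ intertwines the two surjections $Q\to\overline\Gamma$, and it has determinant $\pm1$. ∎

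**Lemma 2.4.** *Let $\chi,\chi'$ have the same base, and put $\theta=\chi/\chi'$. Let $\varphi:G\to G'$ be an isomorphism that respects the pairings and fixes every $K_\mu$. Suppose that a homomorphism $t:Q\to G'$ satisfies*
$$\theta(\alpha,\beta)=\langle t_\alpha,\beta\rangle/\langle t_\beta,\alpha\rangle.$$
*Put $t_i'=\varphi(\omega_i)\omega_i^{-1}t_i^{-1}$. Then $\varphi$ extends to an isomorphism $U(\chi)\to U(\chi')$ with $e_i\mapsto t_ie_i$ and $f_i\mapsto f_it_i'$.*

*Proof.* We have $\langle t_j',\alpha_i\rangle=\langle t_i,\alpha_j\rangle^{-1}$. Therefore
$$[t_ie_i,f_jt_j']=\langle t_i,\alpha_i-\alpha_j\rangle[e_i,f_j]\,t_it_j'=\delta_{ij}\bigl(\varphi(\omega_i)-\varphi(\omega_i')\bigr).$$
Moving the group elements to the left gives
$$(t_ie_i)^{m-k}(t_je_j)(t_ie_i)^k=\langle t_i,\alpha_i\rangle^{-\binom m2}\langle t_j,\alpha_i\rangle^{-m}\,\theta(\alpha_i,\alpha_j)^{-k}\;t_i^mt_j\,e_i^{m-k}e_je_i^k.\tag{2.1}$$
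So $e_{i,j;m}$ is sent to a unit multiple of the corresponding element for $\chi'$. For the $f$'s the factor depending on $k$ is $\theta(\alpha_j,\alpha_i)^{-k}$, with the same conclusion. Thus the relations are preserved. The map is bijective by (P1). ∎

Two lemmas on abelian groups supply $\varphi$ and $t$. The first is known [4, 14].

**Lemma 2.5.** *Two generating $n$-tuples of an abelian group $N$ lie in one $GL_n(\mathbb Z)$-orbit if their exterior products agree up to sign.*

*Proof.* Write $N=\bigoplus_{k=1}^n\langle y_k\rangle$ with $\langle y_k\rangle\cong\mathbb Z/m_k$ and $m_1\mid\dots\mid m_n$, allowing $0$ and $1$. For $n\ge2$, elementary operations make the $y_n$-coordinates of a generating tuple equal to $(0,\dots,0,1)$. Since $m_nN=0$, the first $n-1$ members then generate $\bigoplus_{k<n}\langle y_k\rangle$. Use them to turn the last member into $y_n$. By induction the tuple becomes $(uy_1,y_2,\dots,y_n)$. Up to sign, $u$ is its exterior product in $\bigwedge^nN\cong\mathbb Z/m_1$. ∎

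The next lemma is the only step in which the number of parameters matters.

**Lemma 2.6.** *Let $v^{\mathcal BQ}\subset\Gamma\subset\operatorname{Hom}(Q,v^{\mathbb Z}s^{\mathbb Z})$ be a subgroup. Let $\theta$ be a bicharacter with $\theta(\alpha,\alpha)=1$ and $\theta(\alpha,\cdot)\in\Gamma$ for all $\alpha$. Then $\theta(\alpha,\beta)=\tau_\alpha(\beta)/\tau_\beta(\alpha)$ for some homomorphism $\tau:Q\to\Gamma$.*

*Proof.* Write $\theta=v^{\Theta_1}s^{\Theta_2}$ with alternating integer matrices $\Theta_1,\Theta_2$. Let $\widetilde\Gamma$ be the group of pairs of integer rows $(x_1,x_2)$ with $v^{x_1}s^{x_2}\in\Gamma$. It suffices to show that $(\Theta_1,\Theta_2)$ lies in the group $S$ generated by the pairs
$$(y^Tx_1-x_1^Ty,\ y^Tx_2-x_2^Ty),\qquad y\in\mathbb Z^n,\ (x_1,x_2)\in\widetilde\Gamma.$$
For this we show that it is killed by every $\mathbb Q/\mathbb Z$-valued functional that kills $S$.

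Such a functional has the form $(X_1,X_2)\mapsto\frac12\operatorname{tr}(X_1Y_1+X_2Y_2)$, with rational alternating matrices $Y_1,Y_2$. That it kills $S$ means that $x_1Y_1+x_2Y_2$ is integral for all $(x_1,x_2)\in\widetilde\Gamma$. In particular, $\mathcal BY_1$ and $\Theta_1Y_1+\Theta_2Y_2$ are integral.

In every type, $Q^*/\mathcal BQ$ is cyclic or is killed by $2$. So the elementary divisors $m_k$ of $\mathcal B$ satisfy $\gcd(m_k,m_l)\le2$ for $k\neq l$. In an adapted basis, the $(k,l)$ entry of the alternating matrix $Y_1$ becomes integral on multiplication by $m_k$ and by $m_l$. Hence $2Y_1$ is integral. Therefore
$$Z_1=2\Theta_1Y_1\quad\text{and}\quad Z_2=-2\Theta_2Y_2$$
are integer matrices, congruent modulo $2$.

Each $Z_a$ is a product $XY$ of two alternating matrices, and
$$\det(1-zXY)=\det\begin{pmatrix}zX&1\\-1&-Y\end{pmatrix}$$
is the square of a Pfaffian. So $\det(1-zZ_a)=P_a(z)^2$ with $P_a=1-\frac12\operatorname{tr}(Z_a)z+\cdots$. By Gauss's lemma, $P_a\in\mathbb Z[z]$. From $P_1^2\equiv P_2^2\pmod 2$ we get $P_1\equiv P_2\pmod2$. Consequently
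$$\operatorname{tr}(\Theta_1Y_1+\Theta_2Y_2)=\tfrac12\operatorname{tr}Z_1-\tfrac12\operatorname{tr}Z_2$$
is even, as required. ∎

*Proof of Theorem 2.1.* Given an isomorphism, Lemma 2.2 provides its degree $\sigma$. Compose with $T_\sigma^{-1}$ and apply Lemma 2.3. This gives (i) and the necessity in (ii).

Conversely, suppose the conditions hold. By (P2) we may replace $\chi$ by $\sigma\chi$. Lemma 2.5 gives $M\in GL(Q)$ such that $\chi'(M\mu,\cdot)\equiv\chi(\mu,\cdot)$ modulo $v^{\mathcal BQ}$. Define
$$\varphi(K_i)=K_i,\qquad\varphi(\omega_i)=\omega_{M\alpha_i}K_{\nu_i},$$
choosing $\nu_i\in Q$ so that $\varphi$ respects the pairings. Apply Lemma 2.6 to $\theta=\chi/\chi'$, and lift $\tau$ to a homomorphism $t:Q\to G'$. Lemma 2.4 now gives the isomorphism. ∎

**Remarks.** (1) We have $\chi_{s^{-1},r^{-1}}(\mu,\cdot)=v^{\mathcal B\mu}\chi_{r,s}(\mu,\cdot)^{-1}$. So there is always a degree-preserving isomorphism $U_{r,s}(\mathfrak g)\cong U_{s^{-1},r^{-1}}(\mathfrak g)$. Asking for a symmetry onto the associated object, as in [3], is therefore the same as asking for an automorphism.

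(2) The invariant $\delta$ cannot be omitted. In type $E_8$, let $s$ be a primitive $m$-th root of unity and let $a$ be prime to $m$. Both $U_{vs,s}$ and $U_{vs^a,s^a}$ have $\Gamma=\operatorname{Hom}(Q,v^{\mathbb Z}s^{\mathbb Z})$. They are isomorphic if and only if $a^8\equiv\pm1\pmod m$.

## 3. Lusztig's Symmetry

Let $W_{r,s}\subset\operatorname{Aut}\Phi$ be the group of degrees of all automorphisms of $U_{r,s}(\mathfrak g)$. A Lusztig symmetry at the node $i$, of whatever form, exists precisely when $s_i\in W_{r,s}$.

**Theorem 3.1.** (i) *For $\chi=\chi_{r,s}$ we have*
$$W_{r,s}=\{w\in\operatorname{Aut}\Phi:\ \Gamma(w\chi)=\Gamma(\chi),\ \delta(w\chi)=\pm\delta(\chi)\}.$$

(ii) *If $r,s$ are multiplicatively independent, then $W_{r,s}$ is as follows. It contains $W$ only in the first row.*

| Type | $W_{r,s}$ |
|---|---|
| $A_1,\ A_{2k},\ B_{2k}$ (including $C_2$), $E_6,\ E_8,\ F_4,\ G_2$ | $\operatorname{Aut}\Phi$ |
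| $A_{2k-1}$, $k\ge2$ | $(S_k\wr S_2)\times\{\pm1\}$ |
| $B_n,\ C_n$ ($n\ge3$), $D_n$ ($n\ge5$), $n$ odd | $S_n\times\{\pm1\}$ |
| $C_{2k},\ D_{2k}$, $k\ge2$ | $\{\pm1\}^{2k}\rtimes(S_k\wr S_2)$ |
| $E_7$ | $W(E_6)\times\{\pm1\}$ |

(iii) *In types $A_{2k},B_{2k},E_6,E_8,F_4,G_2$, and for all $r,s$, the braid group of $W$ acts on $U_{r,s}(\mathfrak g)$ by $\mathbb K$-algebra automorphisms $\mathcal T_i$ of degree $s_i$. They satisfy*
$$\mathcal T_i(e_i)=\frac{v_i}{1-v_i}f_i\omega_i',\qquad \mathcal T_i(e_j)=\frac{\omega_i'^{-m}\,e_{i,j;m}}{(m)_{v_i}!}\quad(j\ne i,\ m=-a_{ij}),$$
*where $(m)_x!=\prod_{k=1}^m\frac{x^k-1}{x-1}$.*

In type $A_1$, the map $T_1$ of (P2) is already an automorphism. For a form $\mathcal F$ and $w\in\operatorname{Aut}\Phi$, put $\mathcal F^w=\mathcal F(w^{-1}\cdot,w^{-1}\cdot)$.

**Lemma 3.2.** *Let $r,s$ be multiplicatively independent, and put $\mathcal D=\mathcal E^w-\mathcal E=\frac12(\mathcal A^w-\mathcal A)$. Then $w\in W_{r,s}$ if and only if*
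$$\mathcal DQ\subset\mathcal AQ.\tag{3.1}$$

*Proof.* Since $2\mathcal E=\mathcal B+\mathcal A$, a character $v^xs^y$ lies in $\Gamma(\chi)$ if and only if
$$(2x-y,\ y)=(\mathcal B(\mu+2\nu),\ \mathcal A\mu)\quad\text{for some }\mu,\nu\in Q.$$
For the character $w\chi(\mu,\cdot)$, the left side is $(\mathcal B\mu,\mathcal A^w\mu)$. So $w\Gamma(\chi)=\Gamma(w\chi)$ is contained in $\Gamma(\chi)$ exactly when (3.1) holds. Containment implies equality, because $w$ has finite order.

The same description gives $\overline\Gamma\cong Q/2\ker\mathcal A$. So $\bigwedge^n\overline\Gamma$ is $\mathbb Z$ or $\mathbb Z/2$, and its generator $\delta$ is unique up to sign. ∎

**Lemma 3.3.** *The solutions $w$ of (3.1) form the groups listed in Theorem 3.1(ii).*

*Proof.* In rank at most two, $\mathcal A^w=\pm\mathcal A$, so (3.1) always holds. In types $A_{2k},E_6,E_8$, the Dynkin tree has a perfect matching, so $\det\mathcal A=1$ and $\mathcal AQ=Q^*$.

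In type $F_4$, the lattices $\mathcal EQ,\mathcal AQ,\mathcal BQ$ all lie in the index $4$ lattice of functionals that are even on $\alpha_1$ and $\alpha_2$. Also $\det\mathcal A=\det\mathcal B=4$. So $\mathcal EQ\subset\mathcal BQ=\mathcal AQ$. This lattice is $W$-stable, which gives (3.1).

In general, (3.1) forces $w$ to preserve $\ker\mathcal A$. The converse holds whenever $\mathcal AQ$ is the full annihilator of $\ker\mathcal A$. This is the case in types $A_{2k-1}$ and $E_7$, since deleting the last node leaves a unimodular matrix.

In type $A_{2k-1}$ the kernel is spanned by $(1,-1,\dots,1,-1)$. In type $E_7$ it is spanned by a vector $\kappa=\pm\alpha_2\pm\alpha_5\pm\alpha_7$. As $\mathcal B\kappa=2\mathcal E\kappa$, the vector $\kappa/2$ is a weight of norm $3/2$, hence minuscule. The stabilizers of these lines are the stated groups.

In types $B,C,D$ we use the usual coordinates $Q\subset\mathbb Z^n$. Then $\mathcal A$ is $2\mathcal A_0$ in type $B$ and $\mathcal A_0$ in types $C,D$, where $\mathcal A_0(\epsilon_i,\epsilon_j)=\operatorname{sgn}(j-i)$. In the basis $\epsilon_i-\epsilon_{i+1},\ \epsilon_n$ of $\mathbb Z^n$, the form $\mathcal A_0$ has the matrix of type $A_n$. For a signed permutation $w$, the form $\mathcal D_0=\frac12(\mathcal A_0^w-\mathcal A_0)$ is integral on $\mathbb Z^n$. We view these forms as endomorphisms of $\mathbb Z^n$ via the dot product. Then (3.1) reads $\mathcal D_0Q\subset\mathcal A_0Q$.

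For $n$ odd, $\ker\mathcal A_0$ is spanned by $\kappa=(1,-1,\dots,1)$, and $\mathbb Z^n=Q+\mathbb Z\kappa$. So $\mathcal A_0Q=\kappa^\perp\cap\mathbb Z^n$, and the condition is $w\kappa=\pm\kappa$.

For $n$ even, $\mathcal A_0$ is bijective on $\mathbb Z^n$, which settles type $B_n$. In types $C_n,D_n$, the lattice $Q$ consists of the vectors with even coordinate sum. The coordinate sum of $\mathcal A_0\epsilon_i$ is $n+1-2i$, which is odd, so $\mathcal A_0Q=Q$. The condition is then that the coordinate sums of the $\mathcal D_0\epsilon_i$ all have the same parity. For a single sign change they are all odd. For a permutation they equal $i-w^{-1}(i)$. So the solutions are generated by the sign changes and the permutations that preserve or reverse the parity of all indices.

It remains to exclude triality in type $D_4$. There (3.1) says that $w$ commutes with $\mathcal A_0$ on $Q/2Q$. Evaluating on the simple roots shows that the image of $\mathcal A_0-1$ on $Q/2Q$ is $\{0,2\epsilon_1\}$. So $w$ permutes the shortest vectors $\pm2\epsilon_i$ of the class $2\epsilon_1+2Q$. Hence it is a signed permutation. ∎

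Now let $\mathfrak g$ be as in Theorem 3.1(iii), and let $r,s$ be arbitrary. We realize $U=U_{r,s}(\mathfrak g)$ inside a Cartan extension of $U_q(\mathfrak g)$, an idea also used in [13].

Let $\mathbb L=\mathbb K(q)$ with $q^2=v$, and put $q_i=q^{d_i}$. Let $\mathsf H$ be the free abelian group on symbols $\mathsf q,\mathsf s$. When an element of $\mathsf H$ is used as a scalar, it is evaluated at $(q,s)$. Put $X=\operatorname{Hom}(Q,\mathsf H)$ and $k_\mu=\mathsf q^{\mathcal B\mu}\in X$.

Let $\widehat U$ be $U_q(\mathfrak g)$ over $\mathbb L$ with its Cartan group $k_Q$ enlarged to $X$. Thus $xE_jx^{-1}=x(\alpha_j)E_j$ for $x\in X$, and $[E_i,F_i]=(k_i-k_i^{-1})/(q_i-q_i^{-1})$. Lusztig's automorphisms [10, Ch. 8], [12, 39.4.3] extend to automorphisms $\widehat T_i$ of $\widehat U$ that act on $X$ by $s_i$ and satisfy the braid relations. With $m=-a_{ij}$,
$$\widehat T_i(E_i)=-F_ik_i,\quad \widehat T_i(F_i)=-k_i^{-1}E_i,\quad \widehat T_i(E_j)=\frac{E_{i,j;m}}{[m]_{q_i}!},\quad \widehat T_i(F_j)\in\mathbb L^\times F_{i,j;m}.$$
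Here $E_{i,j;m}$ and $F_{i,j;m}$ are formed with the parameter $q^{\mathcal B}$.

Let $\mathcal E_0$ be $\mathcal E$ with its diagonal entries set to zero. Put
$$a=\mathsf q^{\mathcal E}\mathsf s^{\mathcal E_0},\qquad u_\mu=a(\mu,\cdot),\qquad u'_\mu=a(\cdot,\mu).$$
The computation in Lemma 2.4 shows that
$$e_i=u_iE_i,\quad f_i=(q_i-q_i^{-1})F_iu_i'^{-1},\quad \omega_\mu=k_\mu u_\mu u_\mu'^{-1},\quad\omega'_\mu=k_\mu^{-1}u_\mu u_\mu'^{-1}$$
satisfy the relations of $U$. Since $\mathcal A$ is nondegenerate, this embeds $G$ in $X$. The image is the group $\Gamma$ for the independent parameters $(\mathsf q^2,\mathsf s)$, so it is $W$-stable by Lemmas 3.2 and 3.3. By (P1), $U_{\mathbb L}$ embeds in $\widehat U$, and $\widehat U=\bigoplus_{x\in X/G}U_{\mathbb L}x$.

Let $g:Q\to\mathsf H$ have exponents that are polynomials of degree at most $2$ without constant term. Define $S_g(\beta)\in X$ by $S_g(\beta)(\gamma)=g(\beta+\gamma)g(\beta)^{-1}g(\gamma)^{-1}$. Then
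$$\mathsf G_g(y)=g(-\beta)^{-1}S_g(\beta)\,y\qquad(y\in\widehat U_\beta)$$
defines an automorphism of $\widehat U$. Moreover $\mathsf G_g\mathsf G_{g'}=\mathsf G_{gg'}$ and $\widehat T_i\mathsf G_g\widehat T_i^{-1}=\mathsf G_{g\circ s_i}$. We define
$$\mathcal T_i=\mathsf G_{g_i}\widehat T_i,\qquad g_i(\gamma)=\bigl(\mathsf q^{d_i}a(\gamma,\alpha_i)\bigr)^{\alpha_i^\vee(\gamma)}.$$

**Lemma 3.4.** *Each $\mathcal T_i$ restricts to an automorphism of $U$ and satisfies the formulas of Theorem 3.1(iii).*

*Proof.* We have $\mathcal T_i(G)=s_i(G)=G$. We use the identities
$$S_{g_i}(\beta)=(u_i')^{\alpha_i^\vee(\beta)}a(\beta,\alpha_i)^{\alpha_i^\vee},\qquad s_i(u_j)=u_j\,a(\alpha_j,\alpha_i)^{-\alpha_i^\vee},\qquad a(\alpha_i,\alpha_i)^{\alpha_i^\vee}=k_i.$$
For $j\ne i$ and $\beta=\alpha_j+m\alpha_i$, they give
$$S_{g_i}(\beta)\,s_i(u_j)\,u_\beta^{-1}=(k_iu_i'u_i^{-1})^m=\omega_i'^{-m}.$$
Also $g_i(-\beta)=a(\alpha_j,\alpha_i)^mq_i^{m^2-m}$. By (2.1),
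$$E_{i,j;m}=q_i^{\binom m2}a(\alpha_j,\alpha_i)^mu_\beta^{-1}e_{i,j;m}.$$
Since $q_i^{\binom m2}[m]_{q_i}!=(m)_{v_i}!$, the formula for $\mathcal T_i(e_j)$ follows. Likewise,
$$\mathcal T_i(e_i)=-q_i^{-4}u_iu_i'^{-2}k_i^{-2}F_ik_i=-q_iF_iu_i'^{-1}\omega_i'=\frac{v_i}{1-v_i}f_i\omega_i'.$$

Next, $\mathcal T_i(f_j)=c\,yx$ with $c\in\mathbb L^\times$ and $x\in X$, where $y=e_i$ if $j=i$ and $y=f_{i,j;m}$ otherwise. Its commutator with $\mathcal T_i(e_j)\in U$ lies in $U_{\mathbb L}x$. It also equals $s_i(\omega_j)-s_i(\omega_j')$, a nonzero element of $U$. This forces $x\in G$, and then $c\in\mathbb K$.

Thus $\mathcal T_i(U)\subset U$. Since $\mathcal T_i$ is bijective on $\widehat U$ and permutes the summands $U_{\mathbb L}x$, it maps $U$ onto $U$. ∎

**Lemma 3.5.** *The $\mathcal T_i$ satisfy the braid relations.*

*Proof.* We treat the exponents of $\mathsf q$ and of $\mathsf s$ separately. In either case the exponent of $g_i$ is a function $p_i=\lambda_i\alpha_i^\vee$ with $\lambda_i$ affine. The linear part of $\lambda_i$ vanishes on $\alpha_j$ if $a_{ij}=0$. On $\alpha_i$ it takes the value $cd_i$, where $c\in\{0,1\}$ is independent of $i$. We must show that the sum
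$$p_i+p_j\circ s_i+p_i\circ s_js_i+\cdots,$$
with as many terms as the order of $s_is_j$, is symmetric in $i$ and $j$.

If $a_{ij}=0$, then $p_j\circ s_i=p_j$ and $p_i\circ s_j=p_i$, so this is clear. Otherwise put $\mu_i=\alpha_j^\vee+s_i\alpha_j^\vee$. It vanishes on $\alpha_i$ but not on $\alpha_j$. So over $\mathbb Q$ we can write
$$\lambda_i=\tfrac c2d_i\alpha_i^\vee+c_i\mu_i+\lambda_i^0,$$
with $\lambda_i^0$ invariant under $s_i$ and $s_j$, and similarly for $\lambda_j$. The required identity is linear in the pair $(p_i,p_j)$, so three cases suffice.

- For the pair $\bigl(d_i(\alpha_i^\vee)^2,\ d_j(\alpha_j^\vee)^2\bigr)$, both sums equal $\sum\frac{(\alpha,\alpha)}2(\alpha^\vee)^2$, taken over the positive roots of the rank two subsystem.
- For the pair $(\lambda_i^0\alpha_i^\vee,0)$, both sums equal $\lambda_i^0(\alpha_i^\vee+\alpha_j^\vee)$ if $s_is_j$ has order $3$. If the order is $4$ or $6$, both equal $\lambda_i^0$ times the sum of the positive coroots conjugate to $\alpha_i^\vee$ in the subsystem.
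- The pair $(\mu_i\alpha_i^\vee,0)$ is a multiple of $(P-P\circ s_i,\ P-P\circ s_j)$ with $P=(\alpha_j^\vee)^2$. For the latter pair, both sums telescope to $P-P\circ w_{ij}$, where $w_{ij}$ is the longest element of $\langle s_i,s_j\rangle$. ∎

*Proof of Theorem 3.1.* Part (i) is a case of Theorem 2.1. The table in (ii) follows from Lemmas 3.2 and 3.3. Outside the first row, the listed group either preserves a line, which $W$ does not, or omits the transposition $(1\,2)$. Part (iii) is Lemmas 3.4 and 3.5. ∎

**Remarks.** (1) There is no conflict with [3, Theorem 3.1(ii)], because $\mathcal T_i$ does not act on $G$ by Lusztig's formula. In $U_{r,s}(\mathfrak{sl}_5)$, for instance, $\mathcal T_1(\omega_2)=(\omega_1'\omega_2'\omega_4\omega_4')^{-1}$.

(2) Special parameters can give more symmetry. For $s=1$ in type $A_n$ with $n\ge2$, we have $\Gamma=v^{Q^*}$ and $\bigwedge^n\overline\Gamma=0$. So $W_{r,1}=\operatorname{Aut}\Phi$ for odd $n$ as well, although $rs\ne1$.

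## 4. All Isomorphisms for $\mathfrak{sl}_3$

Call an isomorphism *monomial* if it sends each $e_i$ and $f_i$ to a unit multiple of some $e_j$ or $f_j$.

**Theorem 4.1.** *Every isomorphism $U_{r,s}(\mathfrak{sl}_3)\to U_{r',s'}(\mathfrak{sl}_3)$ is a monomial isomorphism composed with a word in $\mathcal T_1^{\pm1},\mathcal T_2^{\pm1}$. In particular, $\operatorname{Aut}U_{r,s}(\mathfrak{sl}_3)$ is generated by $\mathcal T_1$, $\mathcal T_2$ and the monomial automorphisms.*

The proof is a descent, modelled on the one for cubic surfaces of Markov type [5]. For any parameter of type $A_2$, write $e_{ij}=e_{i,j;1}$ and $f_{ij}=f_{i,j;1}$, and put
$$C=q_{21}^{-1}f_{12}e_{21}+(1-v^{-1})f_1e_1\omega_2'+(v-1)f_2e_2\omega_1+\omega_1\omega_2'\,(vK_2+1+v^{-1}K_1^{-1}).$$
Let $C^*$ be obtained by exchanging the indices $1$ and $2$. Call $z\in U_0$ *skew-central* if, for some character $\psi$ of $Q$, we have $xz=\psi(\beta)zx$ for all $x\in U_\beta$. By 5.1 below, $C$ and $C^*$ are skew-central.

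**Lemma 4.2.** *Every isomorphism $U(\chi)\to U(\chi')$ in type $A_2$ sends each of $C,C^*$ to a unit multiple of $C$ or $C^*$.*

*Proof.* We first show that a skew-central element $z$ is determined by $h(z)$, provided that no $\omega_i-\omega_i'$ divides $h(z)$. Write $z=\sum z_\gamma$ with $z_\gamma\in U^-_{-\gamma}U^0U^+_\gamma$, and define $\tilde h$ by $e_ih(z)=\tilde he_i$. Computing $h(e_izf_i)$ in two ways gives
$$\psi(\alpha_i)h(z)\equiv\tilde h\pmod{\omega_i-\omega_i'}.$$
So $h(z)$ determines $\psi$. It remains to see that a skew-central $z$ with $h(z)=0$ vanishes. If not, choose $\gamma$ minimal with $z_\gamma\ne0$. By (P3), $h(xzy)=h(xz_\gamma y)\ne0$ for some $x\in U^+_\gamma$ and $y\in U^-_{-\gamma}$. But $h(xzy)=\psi(\gamma)h(z)h(xy)=0$, a contradiction.

By Lemma 2.2 and (P2), it suffices to treat relabellings, the maps $T_i$, and degree-preserving isomorphisms. Relabellings are clear. The maps $T_i$ are covered by 5.2 and the uniqueness just proved. For degree-preserving $\phi$, Lemma 2.3 shows that $h(\phi(C))$ is a unit multiple of $h(C)$ if $\epsilon=1$, and of $h(C^*)$ if $\epsilon=-1$. The argument for $C^*$ is the same. ∎

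*Proof of Theorem 4.1.* For an isomorphism $\phi$, put $d(y)=\ell(\phi(y))$ and $x_i=d(e_i)+d(f_i)$. Then $d$ is additive on products and vanishes on $U^0$. By Lemma 4.2, $d(C)=d(C^*)=4$. The length of a homogeneous element has the parity of the height of its degree. So $x_1$ and $x_2$ are even and at least $2$.

Compose $\phi$ with a word in the $\mathcal T_i^{\pm1}$ so that $x_1+x_2$ is minimal. Suppose $x_1\le x_2$; the other case is symmetric. Up to units, $\mathcal T_1^{\pm1}$ exchanges $e_1$ and $f_1$. Also up to units, $\mathcal T_1$ sends $(e_2,f_2)$ to $(e_{12},f_{12})$ and $\mathcal T_1^{-1}$ sends it to $(e_{21},f_{21})$. This follows from (2.1) and the same statements for $\widehat T_1^{\pm1}$ [10, 8.14]. By minimality,
$$d(e_{12})+d(f_{12})\ge x_2,\qquad d(e_{21})+d(f_{21})\ge x_2.$$

Assume $x_2\ge4$. Solving the formulas for $C$ and $C^*$ for their first terms gives
$$d(f_{12})+d(e_{21})\le x_2,\qquad d(f_{21})+d(e_{12})\le x_2.$$
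All four inequalities must then be equalities. Hence $d(e_{12})=d(e_{21})$ and $d(f_{12})=d(f_{21})$. But $(1-v^{-1})e_1e_2=e_{12}+q_{12}e_{21}$, and similarly for the $f$'s. Therefore
$$x_1+x_2=d(e_1e_2)+d(f_1f_2)\le d(e_{12})+d(f_{12})=x_2,$$
which is impossible.

So $x_1=x_2=2$, and each $\phi(e_i)$ and $\phi(f_i)$ is homogeneous of length $1$. Thus $\phi(e_i)=uy$, with $u\in U^0$ and $y$ one of the $e_j,f_j$. The equation $e_i=\phi^{-1}(u)\phi^{-1}(y)$ shows that $\phi^{-1}(y)$ has length $1$ and degree $\alpha_i$. So it lies in $U^0e_i$, and $u$ is a unit. The same argument applies to $f_i$. Hence $\phi$ is monomial. ∎

**Remark.** We expect that in every type each isomorphism is a product of maps $T_i^{\pm1}$ and a monomial isomorphism. Theorem 2.1 determines the possible degrees in all types. In rank at least two, we have described the automorphisms of trivial degree only for $\mathfrak{sl}_3$.

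## 5. Appendix: Some Calculations

**5.1. The element $C$ is skew-central.** Recall that $q_{12}q_{21}=v^{-1}$. The defining relations give
$$[e_1,f_{12}]=q_{21}(v-1)f_2\omega_1,\qquad[e_2,f_{12}]=(v^{-1}-1)f_1\omega_2',$$
$$e_1e_{21}=q_{12}e_{21}e_1,\qquad e_2e_{21}=q_{12}^{-1}e_{21}e_2.$$
Let $C_1,\dots,C_4$ be the four summands of $C$, in order. Put $\partial_1z=e_1z-q_{12}ze_1$ and $\partial_2z=e_2z-q_{12}^{-1}ze_2$. Then
$$\begin{aligned}
\partial_1C_1&=-\partial_1C_3=q_{21}^{-1}(v-1)f_2e_{21}\omega_1,\\
\partial_1C_2&=-\partial_1C_4=(1-v^{-1})\,e_1(v\omega_1-v^{-1}\omega_1')\omega_2',\\
\partial_2C_1&=-\partial_2C_2=(v^{-1}-1)f_1e_{21}\omega_2',\\
\partial_2C_3&=-\partial_2C_4=(v-1)\,e_2(v\omega_2-v^{-1}\omega_2')\omega_1.
\end{aligned}$$
So $\partial_1C=\partial_2C=0$. The anti-automorphism that exchanges $e_i$ with $f_i$ and fixes $G$ also fixes $C$. This gives the matching relations with $f_1$ and $f_2$.

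**5.2. The action of $T_1$.** The map $hT_1$ kills the terms of $C$ and $C^*$ that end in $e_2$, $e_{12}$ or $e_{21}$, because $s_1$ keeps their degrees positive. By (P2),
$$hT_1(f_1e_1)=(\omega_1-\omega_1')(\omega_1\omega_1')^{-1}.$$
Hence
$$\begin{aligned}
hT_1(C)&=v\omega_2+\omega_2'+v^{-1}K_1^{-1}\omega_2'=\omega_1^{-1}h(C),\\
hT_1(C^*)&=vK_1\omega_2+\omega_2+v^{-1}\omega_2'=\omega_1'^{-1}h(C^*).
\end{aligned}$$
The case of $T_2$ is symmetric.
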